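\documentclass[11pt,fleqn]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{xspace}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\dav}{d_{\mathsf{av}}}
\newcommand{\dma}{d_{\mathsf{max}}}
\newcommand{\ftotal}{f_{\mathsf{total}}}
\newcommand{\dtotal}{d_{\mathsf{total}}}
\newcommand{\mmd}{\textsf{MtMed}\xspace}
\newcommand{\kmd}{\textsf{KpMed}\xspace}
\newcommand{\ftm}{\textsf{FTMtMed}\xspace}
\newcommand{\ftk}{\textsf{FTKpMed}\xspace}

\newtheorem{theorem}{Theorem}
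\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Simple approximation for fault-tolerant median problems\\via pairing of balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the \emph{fault-tolerant matroid median} and \emph{fault-tolerant knapsack median} problems, in which every client pays for its $r$ nearest open facilities.
Deng (2022) obtained approximation factors $138+\epsilon$ and $143.34+\epsilon$ for them by iterative rounding.
We give a short self-contained proof with factors $9$ and $35$, by showing that the filtering and matching scheme of Charikar and Li for $r=1$ can handle all $r$ units of demand at once.
\end{abstract}

\section{Introduction}

We consider fault-tolerant versions of two generalizations of $k$-median.
Matroid median (\mmd) and knapsack median (\kmd) both ask for a set of facilities that minimizes the total distance from the clients to their nearest chosen facilities.
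The former requires this set to be independent in a matroid, and the latter puts a budget on its weight.
They can be approximated within $7.081$ \cite{KLS} and $6.387+\epsilon$ \cite{GMZ}, respectively.

Formally, an instance has clients $\calC\neq\emptyset$, facilities $\calF$ with opening costs $f_i\geq0$, a metric $d$ on $\calC\cup\calF$, and an integer requirement $r\geq1$.
For $F\subseteq\calF$ with $|F|\geq r$, let $d_r(j,F)$ be the sum of the distances from $j$ to its $r$ nearest members of $F$, and let
\[
\cost(F)=\sum_{i\in F}f_i+\sum_{j\in\calC}d_r(j,F).
\]
Fault-tolerant matroid median (\ftm) minimizes this cost over the independent sets of a matroid $\calM$ on $\calF$, given by an independence oracle.
Fault-tolerant knapsack median (\ftk) minimizes it subject to $\sum_{i\in F}w_i\leq W$, for given weights $w_i\geq0$ and a budget $W$.
We assume that the data are rational and the instance is feasible, and we denote the optimum by $\opt$.

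Here all clients have the same requirement, which is known as the \emph{uniform} setting.
Fault-tolerant facility location goes back to Jain and Vazirani \cite{JV}.
For fault-tolerant $k$-median, Swamy and Shmoys \cite{SS} give a $4$-approximation in the uniform setting, and Hajiaghayi et al.\ \cite{HHLLS} give a constant factor for non-uniform requirements.

For $r=1$, the first constant factors under matroid and knapsack constraints are due to Krishnaswamy et al.\ \cite{KKNSS} and Kumar \cite{Kumar}, respectively.
Charikar and Li \cite{CL} lower them to $9$ and $34$, and further improvements appear in \cite{GMZ,KLS,Swamy}.
For general $r$, the only proof we know is that of Deng \cite[Theorems 10 and 12]{Deng}, with factors $138+\epsilon$ for \ftm and $143.34+\epsilon$ for \ftk.
Following \cite{HHLLS}, it splits facilities into copies, distinguishes safe from dangerous clients, and builds queues of unit bundles.
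It then removes the crossings between bundles and balls by iterative rounding.
The knapsack version ends with a case analysis that includes a flow computation.

We prove both theorems without these steps, with factors $9$ and $15+20/r\leq35$ (\cref{thm:matroid,thm:knapsack}).
The design is that of Charikar and Li \cite{CL} for $r=1$: filter the clients as in \cite{CGTS}, give each remaining client a private set of facilities, and pair these sets greedily.
Our contribution is the observation that it works for every uniform $r$, provided that a client's demand is not divided into units.
Each private set holds half of the $r$ units of its client, so \emph{any two of them hold a full requirement}.
The other ingredients are also known, and we credit them where they are used.

\section{Fault-tolerant matroid median}

For a vector $y$ indexed by $\calF$, write $y(S)=\sum_{i\in S}y_i$.
Let $r_\calM$ be the rank function of $\calM$, and let
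\[
\calP=\{y\in[0,1]^\calF:\ y(S)\leq r_\calM(S)\ \ \forall S\subseteq\calF\}.
\]
The $0/1$ points of $\calP$ are exactly the sets that may be opened, and $\calP$ is \emph{down-closed}: $y\in\calP$ and $0\leq y'\leq y$ imply $y'\in\calP$.
We start from the standard relaxation, whose value is at most $\opt$.
\begin{align*}
\text{min}\quad&\sum_{i\in\calF}f_iy_i+\sum_{j\in\calC}\sum_{i\in\calF}x_{ij}d(i,j)\tag{LP}\label{lp}\\
\text{s.t.}\quad&\sum_{i\in\calF}x_{ij}=r\quad\forall j\in\calC\\
&0\leq x_{ij}\leq y_i\quad\forall i\in\calF,\ j\in\calC\\
&y\in\calP.
\end{align*}
The only outside results we need concern running time.
A violated rank inequality can be found in polynomial time \cite{Cunningham}.
Hence the ellipsoid method finds, in polynomial time, an optimal vertex of any polytope described by the rank inequalities and polynomially many explicit constraints \cite{GLS}.

\subparagraph{Solution-dependent notation.}
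Let $(x,y)$ be an optimal solution to \eqref{lp}. For each client $j$, put
\[
\calF_j=\{i\in\calF:x_{ij}>0\},\qquad
\dav(j)=\frac1r\sum_{i\in\calF}x_{ij}d(i,j),\qquad
\dma(j)=\max_{i\in\calF_j}d(i,j).
\]
The value of $(x,y)$ is $\ftotal+\dtotal$, where $\ftotal=\sum_if_iy_i$ and $\dtotal=\sum_jr\dav(j)$.

\section{The rounding framework}\label{sec:framework}

We construct a family $\calB$ of disjoint balls and a family $\calU$ of disjoint unions of one or two balls.
An auxiliary LP then opens at most $r$ facilities in each ball and at least $r$ in each union.
The two families together are laminar, so this LP only has to be solved once.

\subsection{Construction of the family \texorpdfstring{$\calB$}{B}}

Scan the clients in non-decreasing order of $\dav$.
When $k$ is reached, attach it to an existing \emph{center} $j$ with $d(j,k)\leq4\dav(k)$ if there is one.
Otherwise make $k$ a center, attached to itself.
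Let $D$ be the set of centers, let $\calC_j$ be the set of clients attached to $j\in D$, and let $n_j=|\calC_j|$.
Then
\begin{equation}\label{eq:filter}
\dav(j)\leq\dav(k)\quad\text{and}\quad d(j,k)\leq4\dav(k)\qquad\forall j\in D,\ k\in\calC_j,
\end{equation}
and distinct centers $j,j'$ satisfy $d(j,j')>4\max\{\dav(j),\dav(j')\}$.

For $j\in D$, let $\sigma(j)$ be a nearest other center and let $R_j=d(j,\sigma(j))/2$.
If $j$ is the only center, let $R_j=\infty$.
In both cases $R_j>2\dav(j)$.
Define
\[
B_j=\{i\in\calF_j:d(i,j)<R_j\},\qquad t_j=\min\{R_j,\dma(j)\},\qquad\calB=\{B_j:j\in D\}.
\]
Every facility of the \emph{ball} $B_j$ is within distance $t_j$ of $j$.
The balls are disjoint, since $R_j+R_{j'}\leq d(j,j')$ for distinct centers.
We may therefore define $\bar y_i=x_{ij}$ for $i\in B_j$, and $\bar y_i=0$ if $i$ is in no ball.

\begin{lemma}\label{lem:half}
Each $j\in D$ satisfies $r/2\leq\bar y(B_j)\leq r$.
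\end{lemma}
\begin{proof}
The difference $r-\bar y(B_j)$ is the sum of $x_{ij}$ over the facilities $i$ with $d(i,j)\geq R_j$.
By Markov's inequality it is at most $r\dav(j)/R_j<r/2$.
\end{proof}

\subsection{Construction of the family \texorpdfstring{$\calU$}{U}}

For $j\in D$, let $N_j=\{j\}$ if $\dma(j)<R_j$, and $N_j=\{j,\sigma(j)\}$ otherwise.
Put $U_j=\bigcup_{c\in N_j}B_c$.
Scan the centers in non-decreasing order of $t_j$, and \emph{select} $j$ if $N_j$ is disjoint from $N_{j'}$ for every previously selected $j'$.
Let $\calU=\{U_j:j\text{ is selected}\}$.
The members of $\calU$ are disjoint unions of balls, so any two sets in $\calB\cup\calU$ are nested or disjoint.

\begin{lemma}\label{lem:pair}
(i) Each $U\in\calU$ satisfies $\bar y(U)\geq r$.
(ii) For each $j\in D$, some $U\in\calU$ lies entirely within distance $5t_j$ of $j$.
\end{lemma}
\begin{proof}
If $N_j=\{j\}$, then $U_j=\calF_j$ and $\bar y(U_j)=r$.
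Otherwise $U_j$ consists of two balls, and $\bar y(U_j)\geq r$ by \cref{lem:half}.
This proves (i).

For (ii), note first that for every center $j$, all $c,c'\in N_j$ satisfy $d(c,c')\leq2t_j$ and $t_c\leq t_j$.
This is trivial if $N_j=\{j\}$.
Otherwise $t_j=R_j$, so $d(j,\sigma(j))=2t_j$ and $t_{\sigma(j)}\leq R_{\sigma(j)}\leq t_j$.

Now fix $j$.
By the selection rule, there are a selected center $j'$ (possibly $j$ itself) with $t_{j'}\leq t_j$ and a center $c\in N_j\cap N_{j'}$.
Any $i\in U_{j'}$ lies in $B_{c'}$ for some $c'\in N_{j'}$, and therefore
\[
d(j,i)\leq d(j,c)+d(c,c')+d(c',i)\leq2t_j+2t_{j'}+t_{j'}\leq5t_j.\qedhere
\]
\end{proof}

\subsection{The auxiliary LP}

Each center pays true distances inside its ball, and pays $5t_j$ for each facility that it still lacks.
Linear objectives of this kind are also used in \cite{Deng,Swamy}.
\begin{align*}
\text{min}\quad&\Phi(z)=\sum_{i\in\calF}f_iz_i+\sum_{j\in D}n_j\Big(\sum_{i\in B_j}z_id(i,j)+5t_j\big(r-z(B_j)\big)\Big)\tag{AUX}\label{aux}\\
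\text{s.t.}\quad&z(B)\leq r\quad\forall B\in\calB\\
&z(U)\geq r\quad\forall U\in\calU\\
&z_i=0\quad\forall i\notin\textstyle\bigcup_{j\in D}B_j\\
&z\in\calP.
\end{align*}
The algorithm for \ftm computes an optimal vertex $z^\star$ of \eqref{aux} and opens its support.

\begin{lemma}\label{lem:value}
\eqref{aux} is feasible, and $\Phi(z^\star)\leq\ftotal+5\dtotal$.
\end{lemma}
\begin{proof}
We have $\bar y\in\calP$ because $0\leq\bar y\leq y$, so $\bar y$ is feasible by \cref{lem:half,lem:pair}.
Its opening cost is at most $\ftotal$.
Every $i\in\calF_j\setminus B_j$ has $d(i,j)\geq R_j\geq t_j$.
Hence the term of $j\in D$ in $\Phi(\bar y)$ is
\[
n_j\Big(\sum_{i\in B_j}x_{ij}d(i,j)+5t_j\sum_{i\in\calF_j\setminus B_j}x_{ij}\Big)\leq5n_jr\dav(j)\leq5\sum_{k\in\calC_j}r\dav(k),
\]
where the last step uses \eqref{eq:filter}. Now sum over $j\in D$.
\end{proof}

\subsection{Analysis}

We first show that an integral solution to \eqref{aux} serves all clients cheaply.

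\begin{lemma}\label{lem:cost}
If $z$ is integral and feasible for \eqref{aux}, then its support $F$ is a feasible solution and $\cost(F)\leq\Phi(z)+4\dtotal$.
\end{lemma}
\begin{proof}
Since $z\in\calP$, the set $F$ may be opened.
Fix $j\in D$ and let $q=z(B_j)\leq r$.
The set $U$ from \cref{lem:pair}(ii) contains at least $r$ members of $F$, and at least $r-q$ of them are outside $B_j$.
Serving $j$ by $F\cap B_j$ and $r-q$ of these facilities gives
\[
d_r(j,F)\leq\sum_{i\in B_j}z_id(i,j)+5t_j(r-q).
\]
Each $k\in\calC_j$ can use the same $r$ facilities, so $d_r(k,F)\leq d_r(j,F)+4r\dav(k)$ by \eqref{eq:filter}.
Sum over all clients and add the opening costs.
\end{proof}

It remains to examine the fractional coordinates $E=\{i:0<z^\star_i<1\}$.
We use a standard type of counting argument (see, e.g., \cite{GZ,LRS}), in a form that covers both problems.
Suppose that $E\neq\emptyset$.
For $S\subseteq\calF$, let $\chi_S\in\R^E$ be the indicator vector of $S\cap E$.
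For a family $\calT$ of subsets of $\calF$, let $V(\calT)$ be the span of $\{\chi_S:S\in\calT\}$.

\begin{lemma}\label{lem:count}
Let $\calT$ be closed under intersection, with $z^\star(S)\in\Z$ for all $S\in\calT$.
Then $\dim V(\calT)\leq|E|/2$.
If equality holds, then $\chi_E\in V(\calT)$ and $z^\star(E)\in\Z$.
\end{lemma}
\begin{proof}
Consider the elements of $E$ that lie in some member of $\calT$, and group them into classes according to the members that contain them.
For a class $A$ we have, coordinatewise,
\[
\chi_A=\prod_{S\in\calT:\,S\supseteq A}\chi_S\prod_{S\in\calT:\,S\cap A=\emptyset}(1-\chi_S),
\]
and the first product has at least one factor.
Since $\calT$ is closed under intersection, expanding the right side writes $\chi_A$ as an integer combination of the vectors $\chi_S$, $S\in\calT$.
Each $z^\star(S\cap E)$ is an integer, so $z^\star(A)$ is an integer, which forces $|A|\geq2$.
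Conversely, each $\chi_S$ is a sum of class indicators.
Thus the class indicators form a basis of $V(\calT)$, and there are at most $|E|/2$ of them.
In the case of equality the classes cover $E$, and summing over them gives the last two claims.
\end{proof}

Because $z^\star$ is a vertex, the coefficient vectors of its tight constraints, restricted to $E$, span $\R^E$.
Tight bounds on single variables restrict to zero.
The tight constraints from $\calB$ and $\calU$ span $V(\calL)$, where
\[
\calL=\{\emptyset\}\cup\{S\in\calB\cup\calU:z^\star(S)=r\}.
\]
\cref{lem:count} applies to $\calL$, since its members are nested or disjoint.

\begin{theorem}\label{thm:matroid}
\emph{\ftm} has a deterministic polynomial-time $9$-approximation.
\end{theorem}
\begin{proof}
We show that $z^\star$ is integral, which is an instance of the classical integrality of submodular intersection \cite{Edmonds}.
Suppose that $E\neq\emptyset$, and let $\calT=\{S\subseteq\calF:z^\star(S)=r_\calM(S)\}$.
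For $S,S'\in\calT$, submodularity gives
\[
r_\calM(S\cap S')+r_\calM(S\cup S')\leq r_\calM(S)+r_\calM(S')=z^\star(S\cap S')+z^\star(S\cup S'),
\]
so $S\cap S'\in\calT$ because $z^\star\in\calP$.
We have $V(\calL)+V(\calT)=\R^E$, and by \cref{lem:count} each summand has dimension at most $|E|/2$.
Hence both have dimension exactly $|E|/2$ and they intersect only in $0$.
But then both contain $\chi_E\neq0$ by the same lemma, a contradiction.

By \cref{lem:value,lem:cost}, the support of $z^\star$ is a feasible solution of cost at most $\ftotal+9\dtotal\leq9\,\opt$.
\end{proof}

\begin{remark}\label{rem:general}
The rank inequalities enter only in \cref{thm:matroid}.
Everything before it holds for any feasible $(x,y)$ and any down-closed polytope $\calP\subseteq[0,1]^\calF$ whose $0/1$ points are the sets that may be opened.
\end{remark}

\section{Fault-tolerant knapsack median}\label{sec:knapsack}

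We now take $\calP=\{y\in[0,1]^\calF:\sum_iw_iy_i\leq W\}$.
As in \cite{Deng}, we strengthen \eqref{lp} by Kumar's method \cite{Kumar} of discarding assignments that are too expensive to occur in an optimal solution.
A single threshold will suffice. Define
\[
h(i,j)=f_i+\sum_{k\in\calC}\max\{0,d(i,j)-d(j,k)\}.
\]
Fix an optimal solution $F^\star$ in which each client is served by its $r$ nearest open facilities, and suppose that $i$ serves $j$.
Fewer than $r$ members of $F^\star$ are strictly closer to $j$ than $i$ is.
Hence each client $k$ is served by some $i'$ with $d(i',j)\geq d(i,j)$, which gives $d_r(k,F^\star)\geq d(i',k)\geq d(i,j)-d(j,k)$.
Summing over $k$ and adding $f_i$ shows that $h(i,j)\leq\opt$.

Let $G\leq\opt$ be the largest value of $h(i,j)$ over the assignments used by $F^\star$.
There are at most $|\calF||\calC|$ candidates for $G$.
We run the algorithm below for each candidate whose relaxation is feasible and return the cheapest solution, so we may assume that $G$ is known.
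Add to \eqref{lp} the constraints
\[
x_{ij}=0\qquad\forall i\in\calF,\ j\in\calC\text{ with }h(i,j)>G,
\]
and let $(x,y)$ be an optimal solution.
Since $F^\star$ is still feasible, $\ftotal+\dtotal\leq\opt$.
Construct $\calB$, $\calU$ and an optimal vertex $z^\star$ of \eqref{aux} as in \cref{sec:framework}.
By \cref{rem:general}, all the lemmas there remain valid.

\begin{lemma}\label{lem:coefficient}
For each facility $i$ in a ball, the coefficient of $z_i$ in $\Phi$ lies between $-(5G+20\dtotal/r)$ and $G$.
\end{lemma}
\begin{proof}
For $i\in B_j$ the coefficient is $f_i+n_j(d(i,j)-5t_j)$, which lies between $-5n_jt_j$ and $f_i$.
Since $x_{ij}>0$, we have $f_i\leq h(i,j)\leq G$.
Next, choose $i'\in\calF_j$ with $d(i',j)=\dma(j)\geq t_j$.
By \eqref{eq:filter},
\[
n_jt_j\leq\sum_{k\in\calC_j}d(i',j)\leq h(i',j)+\sum_{k\in\calC_j}d(j,k)\leq G+4\dtotal/r.\qedhere
\]
\end{proof}

The vertex $z^\star$ may now be fractional.
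We round it in the next subsection, which proves the following theorem.

\begin{theorem}\label{thm:knapsack}
\emph{\ftk} has a deterministic polynomial-time approximation with factor $15+20/r\leq35$.
\end{theorem}

\subsection{Obtaining an integral solution}

Suppose that $E\neq\emptyset$.
The space $\R^E$ is spanned by $V(\calL)$ and the restriction of the weight vector $w$.
Thus $|E|\leq\dim V(\calL)+1\leq|E|/2+1$ by \cref{lem:count}, and $|E|\leq2$.
If $|E|=2$, then equality holds, so $z^\star(E)$ is an integer and must be $1$.

Obtain an integral vector $\hat z$ from $z^\star$ as follows, leaving the coordinates outside $E$ unchanged.
If $E=\{b\}$, set $\hat z_b=0$.
If $E=\{a,b\}$ with $w_a\leq w_b$, set $\hat z_a=1$ and $\hat z_b=0$.
If $E=\emptyset$, take $\hat z=z^\star$.

The total weight does not increase, so $\hat z\in\calP$.
For every $S\subseteq\calF$, the integer $\hat z(S)$ differs from $z^\star(S)$ by less than $1$.
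The constraints for $\calB$ and $\calU$ have integer right sides, so they still hold.
Hence $\hat z$ is feasible for \eqref{aux}.

At most one coordinate goes up and at most one goes down, each by less than $1$, and both belong to facilities in balls.
By \cref{lem:coefficient}, $\Phi(\hat z)\leq\Phi(z^\star)+6G+20\dtotal/r$.
By \cref{lem:value,lem:cost}, the support of $\hat z$ is a feasible solution of cost at most
\[
\ftotal+(9+20/r)\dtotal+6G\leq(15+20/r)\,\opt.
\]
This completes the proof of \cref{thm:knapsack}.\qed

\end{document}
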